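\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Nielsen Realization for\\ Simply Connected 4-Manifolds}
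\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Nielsen realization problem asks whether a finite group of mapping classes is induced by an isomorphic group of homeomorphisms. For closed oriented surfaces the answer is always yes. We determine all closed, simply connected, smooth $4$-manifolds $M$ for which the same is true: every finite subgroup of $\pi_0(\Homeo^+(M))$ is realizable if and only if $b_2(M)\le 2$, and every finite cyclic subgroup is realizable if and only if $b_2(M)\le 3$. Once $b_2(M)\ge5$, some mapping class of order $4$ or $6$ contains no periodic homeomorphism of any order. Actions are not assumed to be locally linear. The proofs use equivariant connected sums, Smith theory, mod $2$ equivariant cohomology, and an Euler class congruence that takes the place of the $G$-signature theorem.
\end{abstract}

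\section{Introduction}

Let $M$ be a closed, oriented manifold, and consider the projection
\[
\pi:\Homeo^+(M)\to\Mod(M):=\pi_0(\Homeo^+(M))
\]
onto its mapping class group. Call a subgroup $G\le\Mod(M)$ \textit{realizable} if some subgroup of $\Homeo^+(M)$ is mapped isomorphically onto $G$ by $\pi$. Call a mapping class realizable if the cyclic group that it generates is. The \textit{Nielsen realization problem} for $M$ asks whether all finite subgroups of $\Mod(M)$ are realizable. For surfaces, Nielsen \cite{Nie} proved this for cyclic groups and Kerckhoff \cite{Ker} proved it in general. On the other hand, Markovi\'c \cite{Mar} showed that $\pi$ has no section when the genus is large.

In this paper $M$ is a simply connected $4$-manifold. Write $L$ for the lattice $H^2(M;\Z)$ with its intersection form, and $n=b_2(M)$ for its rank. A homeomorphism $f$ acts on $L$ by $f_*=(f^{-1})^*$. By theorems of Freedman \cite{Fre} and Quinn \cite{Qui} (see also \cite{GGHKP}), this action identifies
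\[
\Mod(M)\cong O(L).
\]

Many finite subgroups of $O(L)$ are now known not to come from groups of \textit{diffeomorphisms}. That does not decide whether they are realizable: the K3 surface has a class of order $2$ that is realized by a continuous involution but by no smooth one \cite{BK}. Moreover, a periodic homeomorphism can have a wildly embedded fixed set. Gauge theory, tangential representations and the usual $G$-signature formula are then unavailable. Our main result finds exactly where the theorems of Kerckhoff and Nielsen stop holding.

\begin{theorem}\label{thm:main}{\bf (Main Theorem)}
Let $M$ be a closed, oriented, simply connected, smooth $4$-manifold.
\begin{enumerate}
\item Every finite subgroup of $\Mod(M)$ is realizable if and only if $b_2(M)\le2$. This is also exactly the condition for $\pi$ to have a section.
\item Every finite cyclic subgroup of $\Mod(M)$ is realizable if and only if $b_2(M)\le3$.
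\item If $b_2(M)\ge5$, then some mapping class of order $4$ or $6$ contains no homeomorphism of finite order.
\end{enumerate}
\end{theorem}

\noindent Thus, up to homeomorphism and orientation, Kerckhoff's theorem holds for precisely five of these manifolds:
\[
S^4,\qquad \cp^2,\qquad S^2\times S^2,\qquad \cp^2\#\overline{\cp^2},\qquad \cp^2\#\cp^2 .
\]
Nielsen's theorem holds for precisely two more, $\#_3\cp^2$ and $\cp^2\#2\overline{\cp^2}$. For every other $M$ we exhibit an explicit non-realizable class (Theorem~\ref{thm:cyclic}). We also show that for $n\ge3$ a realizable finite group containing $-1$ has order at most $168(n-2)$ (Proposition~\ref{prop:hurwitz}).

\begin{rmk}
Our non-realization results use the smooth structure only to know that $L$ is diagonal or indefinite. They hold for every closed, simply connected topological $4$-manifold with such a form. We do not give a complete classification for non-smoothable manifolds.
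\end{rmk}

\begin{rmk}
A group that is not realizable by homeomorphisms is not realizable by diffeomorphisms in any smooth structure. All of our realizations are smooth in a standard smooth structure. For $M=\#_n\cp^2$ the map $\pi_0(\Diff^+(M))\to O(L)$ splits \cite{Bar}. Hence the smooth mapping class group of $\#_n\cp^2$ has a finite subgroup that does not lift to $\Diff^+(M)$ for each $n\ge3$, and a cyclic one of order $4$ for each $n\ge4$.
\end{rmk}

\medskip
\noindent{\bf Outline of the Paper.} Section~\ref{sec:cyclic} treats cyclic groups. We first construct realizations for $n\le3$, then develop the obstructions, and then prove parts 2 and 3 of Theorem~\ref{thm:main}. Counting Betti numbers of fixed sets is enough when $n\ge5$. The borderline case $n=4$ needs the ring structure of equivariant cohomology and a congruence modulo $4$. Section~\ref{sec:finite} treats general finite groups and proves part 1.

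\medskip
\noindent{\bf Related work.} Smooth realization was shown to fail for the K3 surface by Baraglia--Konno \cite{BK} and Farb--Looijenga \cite{FL}. Further spin examples are due to Konno \cite{Kon}, and non-spin examples to Konno--Miyazawa--Taniguchi \cite{KMT} and Arabadji--Baykur \cite{AB}. Baraglia \cite{Bar} found a group $(\Z/2)^4$ with no smooth realization whenever $M$ has four connected summands $\pm\cp^2$.

The closest results to ours are those of Lee and Pesikoff. Lee \cite{Lee} constructed smooth sections of $\pi$ for $\cp^2$, $S^2\times S^2$ and $\cp^2\#\overline{\cp^2}$. For $\cp^2\#2\overline{\cp^2}$ she proved that all finite cyclic groups are smoothly realizable and that certain Klein four-groups are not. Pesikoff \cite{Pes} realized all cyclic groups on $\#_2\cp^2$ and $\#_3\cp^2$. Using work of Hambleton--Tanase \cite{HT}, he also gave cyclic groups on $\#_n\cp^2$ with no smooth realization for all $n\ge15$. Thus the ``if'' directions of Theorem~\ref{thm:main} are contained in \cite{Lee,Pes}, apart from the section for $\cp^2\#\cp^2$; we include short proofs for completeness. Our contribution is the ``if and only if'', with obstructions that cover every remaining manifold and apply to arbitrary continuous actions.

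Two of our methods have smooth precedents. Letting a centralizer act on the fixed set of an involution is used in \cite{Lee,Bar,Pes}, and \cite{Pes} combines it with Hurwitz's bound. Lee--Lewis--Raman \cite{LLR} obstruct cyclic groups on del Pezzo surfaces by combining the Lefschetz formula with Edmonds' computation \cite{Edm} of the Betti numbers of fixed sets.

\section{Realization of cyclic groups}\label{sec:cyclic}

We first fix notation. Let $I_{p,q}$ be the diagonal unimodular lattice of signature $(p,q)$, let $I_p=I_{p,0}$, and let $H$ be the hyperbolic plane. Let $R\in O(I_2)$ be the rotation through a right angle. Let $s\in O(H)$ exchange the two isotropic basis vectors, so that $O(H)=\{\pm1,\pm s\}$. For $\alpha\in L$ of square $\pm 2$, let $r_\alpha$ be the reflection in $\alpha$.

Reversing the orientation of $M$ changes neither $\Homeo^+(M)$ nor $\Mod(M)$. By Donaldson's theorem \cite{Don} and the classification of indefinite unimodular lattices, we may therefore assume for smooth $M$ that
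\begin{equation}\label{eq:forms}
L\cong I_{p,q}\ \text{ with } p\ge q,\qquad\text{or}\qquad L\cong H^{a}\oplus E_8^{\,b}.
\end{equation}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:cyclic}{\bf (Cyclic groups)}
Let $M$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $n\le3$, then every element of finite order in $\Mod(M)$ is realizable.
\item None of the following classes $\phi$ is realizable. In cases (a) and (b), $\phi$ contains no homeomorphism of finite order.
\begin{enumerate}
\item $L=I_2\oplus L'$ with $n\ge5$, and $\phi=R\oplus(-1)$.
\item $L$ is even with $n\ge4$, and $\phi=-r_\alpha r_\beta$, where $\alpha\cdot\alpha=\beta\cdot\beta=2$ and $\alpha\cdot\beta=-1$.
\item $L=I_2\oplus H$, and $\phi=R\oplus s$.
\item $L=I_2\oplus L'$ with $L'=I_{2,0}$ or $I_{0,2}$, and $\phi=R\oplus(-1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The class in (b) has order $6$, and the others have order $4$. Every lattice in \eqref{eq:forms} of rank at least $4$ occurs in this list. The odd ones are covered by (a), (c) and (d), since $I_{3,1}\cong I_2\oplus H$. An even one contains $E_8$ or $H^2$. In $E_8$ take $\alpha,\beta$ to be adjacent simple roots. In $H^2$, with hyperbolic bases $v_i,w_i$, take $\alpha=v_1+w_1$ and $\beta=v_2+w_2-v_1$. So Theorem~\ref{thm:cyclic} implies parts 2 and 3 of Theorem~\ref{thm:main}.

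We prove part 1 in Section~\ref{sec:constr}, collect the obstructions in Section~\ref{sec:tools}, and prove part 2 in Section~\ref{sec:proof}.

\subsection{Constructions for realization}\label{sec:constr}

By \cite{Fre}, every isometry between the intersection lattices of two closed, simply connected, smooth $4$-manifolds is induced by a homeomorphism. To realize $G\le O(L)$, it is therefore enough to let $G$ act on some such manifold whose lattice is $G$-equivariantly isometric to $L$. We do this with equivariant connected sums, as in \cite{HT,Lee,Pes}.

\begin{constr}\label{constr:sum}
Let a finite group $G$ act smoothly on an oriented $4$-manifold $X$, preserving orientation, and let $p\in X$ have stabilizer $S$. Let $S$ act in the same way on $Y$, fixing a point $q$. Suppose that the real representations $T_pX$ and $T_qY$ of $S$ are isomorphic and contain a nonzero fixed vector. Reflection in that vector is equivariant, so for either orientation of $Y$ there is an orientation-reversing equivariant isomorphism $T_pX\to T_qY$. Use it to attach a copy of $Y$ at $p$, and use $G$ to attach copies along the rest of the orbit. The result is a smooth $G$-manifold with lattice $H^2(X)\oplus\operatorname{Ind}_S^GH^2(Y)$.

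Our main building block is $Y=\cp^2$ with $q=[1:0:0]$ and the commuting involutions
\[
\kappa[x:y:z]=[\bar x:\bar y:\bar z],\qquad \lambda[x:y:z]=[x:y:-z].
\]
Here $\kappa_*=-1$ and $\lambda_*=1$, and $T_q\cp^2$ is the regular representation of $\langle\kappa,\lambda\rangle$. We also use $S^2\times S^2$. If $\mu$ is a reflection of $S^2$, then the involutions
\begin{equation}\label{eq:s2s2}
(x,y)\mapsto(\mu x,\mu y),\qquad (x,y)\mapsto(y,x),\qquad (x,y)\mapsto(\mu y,\mu x)
\end{equation}
induce $-1$, $s$ and $-s$, and a half-turn of one factor induces $1$. Each of these four involutions fixes a surface.
\end{constr}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:cyclic}]
Let $\phi\ne1$ have finite order. If $L$ is definite or $L=I_{1,1}$, then $\phi$ is a signed permutation of a diagonal basis. The group $O(I_{2,1})$ is the product of $\{\pm1\}$ with the $(2,4,\infty)$ triangle group, and each of its finite subgroups is conjugate into $O(I_2)\times O(I_{0,1})$ or into $O(H)\times O(I_1)$; see \cite[Section 2]{Lee}. So in all cases $\phi$ is a signed permutation, or lies in $O(H)$ or in $O(H)\times O(I_1)$. Its order is $2$, $3$, $4$ or $6$.

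\textit{Order $2$.} Then $\phi$ is an orthogonal sum of blocks of three kinds: $\pm1$ on a lattice of rank one, a transposition of two such lattices, and an element of $O(H)$. Start with the half-turn of $S^4$, which fixes a $2$-sphere. For a block of the first or third kind, attach $\pm\cp^2$ or $S^2\times S^2$, with the corresponding involution from Construction~\ref{constr:sum}, at a point of this sphere. For a transposition, attach two copies of $\pm\cp^2$ along a free orbit.

\textit{Order $3$ or $6$.} Then $L=I_3$, and $\phi$ is conjugate to a $3$-cycle or its negative. For the $3$-cycle, attach $\cp^2$ along a free orbit of a rotation of $S^4$ of order $3$. For its negative, let $f$ act on $S^4\subset\R^2\oplus\R^2\oplus\R$ by rotating the first plane through $2\pi/3$ and the second through $\pi$. A unit vector in the first plane has stabilizer $\langle f^3\rangle$, which fixes a $2$-sphere. Attach $(\cp^2,\kappa)$ along its orbit. Then $f_*$ permutes the three summands cyclically, and $f_*^3=-1$.

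\textit{Order $4$.} Then $\phi$ is conjugate to $R$ or to $R\oplus(\pm1)$. For $R$, let $X=S^4$ and let $f$ rotate the two planes above through $\pi$ and $\pi/2$; take $p$ in the first plane. For $R\oplus(\pm1)$, let $X=\pm\cp^2$, let $p=[0:1:1]$, and let
\[
f[x:y:z]=[x:iy:-iz]\qquad\text{or}\qquad f[x:y:z]=[\bar x:-\bar z:\bar y].
\]
These maps induce $1$ and $-1$ respectively, and both have square $[x:y:z]\mapsto[x:-y:-z]$. In each case $f$ has order $4$, the point $p$ lies on a surface fixed by $f^2$, and $f(p)\ne p$. Attach $(\cp^2,\kappa)$ along the orbit of $p$. Then $f_*$ exchanges the two new summands and has square $-1$ on them, so it acts there by $R^{\pm1}$.
\end{proof}

\subsection{Tools for obstructing realization}\label{sec:tools}

In this subsection $M$ is any closed, oriented, simply connected topological $4$-manifold, and all homeomorphisms of $M$ preserve orientation. Write $\beta_i$ for the mod $2$ Betti numbers of a space and $\beta$ for their sum. We freely use the fact that a finite group of homeomorphisms of a closed surface is conjugate to a group of isometries of a constant curvature metric.

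\subsubsection{Fixed sets of periodic homeomorphisms}

The following classical facts do not require local linearity.

\begin{prop}\label{prop:smith}
Let $f\ne\id$ be a homeomorphism of $M$ of finite order.
\begin{enumerate}
\item If $f$ has prime order, then $\Fix(f)$ is a finite disjoint union of points and closed surfaces.
\item $\chi(\Fix(f))=2+\tr f_*$.
\item If the order of $f$ is a power of $2$, then $\beta(\Fix(f))\le n+2$. If $f$ is an involution and equality holds, then $f$ acts trivially on $L/2L$.
\item If $(\Z/2)^2$ acts faithfully on $M$, then no point is an isolated fixed point of all three involutions.
\end{enumerate}
\end{prop}

\noindent For part 1, the components are mod $p$ cohomology manifolds of even codimension \cite[Chapter V]{Bor}, \cite{Bre60}, and in dimension at most $2$ these are manifolds \cite[V.16.32]{Bre97}. Part 2 is the Lefschetz formula for periodic maps \cite{Ver,KS}. Part 3 is the Smith inequality \cite[VII.1.6]{Bre72}, iterated. Part 4 follows from Borel's formula $4-d(V)=\sum_{1\ne\sigma\in V}(d(\sigma)-d(V))$, where $V=(\Z/2)^2$ and $d$ is the dimension of the fixed set at the given point \cite[Chapter XIII]{Bor}.

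Any periodic $f\ne\id$ has a power of prime order, and $f$ acts periodically on the fixed set of that power. So $\Fix(f)$ is always a finite disjoint union of points, circles and closed surfaces. In particular, a closed connected surface contained in $\Fix(f)$ is a component of it.

\begin{lem}\label{lem:minus}
Let $n\ge3$, and let $\tau$ be a homeomorphism of $2$-power order with $\tau_*=-1$. Then $F=\Fix(\tau)$ is a connected surface with $\chi(F)=2-n$. Every homeomorphism $g\ne\id$ of $2$-power order that fixes $F$ pointwise has $g_*=-1$. In particular $\tau^2=\id$.
\end{lem}

\begin{proof}
Since $\chi(F)=2-n<0$, some component of $F$ is a surface. Since
\[
\beta_0(F)+\beta_2(F)=\tfrac12\bigl(\beta(F)+\chi(F)\bigr)\le2,
\]
there is no other component. Thus $\beta(F)=n+2$. If $g$ is as stated, then $F$ is a component of $\Fix(g)$, and Proposition~\ref{prop:smith}(3) forces $\Fix(g)=F$. Hence $\tr g_*=-n$, and $g_*=-1$ because $g_*$ has finite order. The map $\tau^2$ fixes $F$ and acts trivially on $L$, so it is the identity.
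\end{proof}

\subsubsection{Equivariant cohomology of an involution}

Part 1 of the next lemma is due to Edmonds \cite[Proposition 2.4]{Edm}. When $\tau_*=-1$, part 2 is familiar from the theory of conjugation spaces \cite{FP,HH}.

\begin{lem}\label{lem:cohom}
Let $n\ge1$, and let $\tau$ be an involution of $M$ with $F=\Fix(\tau)\ne\varnothing$. Suppose that $L$ is the direct sum of the eigenlattices $L_\pm=\{x:\tau_*x=\pm x\}$, and let $n_\pm$ be their ranks. Let $C$ be the centralizer of $\tau$ in $\Homeo^+(M)$.
\begin{enumerate}
\item $\beta_1(F)=n_-$ and $\beta_0(F)+\beta_2(F)=n_++2$.
\item There is a $C$-equivariant isomorphism $L_-/2L_-\cong H^1(F;\F_2)$. If $L_-$ is even, then every surface in $F$ is orientable.
\item An element of $C$ that preserves each component of $F$ acts trivially on $L_+/2L_+$.
\item If $n_+\ge1$ and exactly one component of $F$ is a surface, then $L_+$ is odd.
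\end{enumerate}
\end{lem}

\begin{proof}
Coefficients are in $\F_2$ unless indicated. Let $H^*_\tau(X)=H^*(X\times_{\Z/2}S^\infty)$ be Borel cohomology, so that $H^*_\tau(F)=H^*(F)[u]$ with $\deg u=1$.

The involution acts trivially on $H^*(M)$, and the Serre spectral sequence for $H^*_\tau(M)$ is concentrated in rows $0$, $2$ and $4$. A fixed point gives a section of the Borel fibration, so no differential hits row $0$. Hence $H^2(M)$ survives, and so does $H^4(M)$, which is spanned by products. Thus $H^*_\tau(M)$ is a free $\F_2[u]$-module of rank $n+2$. By the localization theorem \cite[VII.1]{Bre72}, the restriction
\[
\res:H^*_\tau(M)\to H^*(F)[u]
\]
is injective and becomes an isomorphism when $u$ is inverted. So $\beta(F)=n+2$. Together with $\chi(F)=2+n_+-n_-$, this gives part 1.

Integration over the fiber is an $\F_2[u]$-linear map $\int:H^*_\tau(M)\to\F_2[u]$ of degree $-4$. Inverting $u$ extends it to $H^*(F)[u^{\pm1}]$. The pairing $(\xi,\eta)\mapsto\int\xi\eta$ is nondegenerate, because on $H^*_\tau(M)$ it reduces modulo $u$ to the Poincar\'e pairing. Let $\omega_K$ be the top class of a component $K$ of $F$. The ideal generated by $\omega_K$ is $\omega_K\F_2[u^{\pm1}]$, so nondegeneracy implies $\int\omega_K\ne0$. Comparing degrees,
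\begin{equation}\label{eq:int}
\int\omega_K=u^{\dim K-4}.
\end{equation}

Let $\Z_\pm$ denote $\Z$ with $\tau$ acting by $\pm1$. A class $x\in L_\pm$ lies in the term $E_2^{0,2}$ of the spectral sequence for $H^*_\tau(M;\Z_\pm)$. It survives, again because no differential hits row $0$. Reducing a lift modulo $2$ gives a class $\tilde x\in H^2_\tau(M)$ that restricts to $x$ modulo $2$ and is killed by the Bockstein of $\Z_\pm$. That is, $Sq^1\tilde x=0$ if $x\in L_+$, and $Sq^1\tilde x=u\tilde x$ if $x\in L_-$. Write
\[
\res\tilde x=cu^2+au+b,\qquad c\in H^0(F),\quad a\in H^1(F),\quad b\in H^2(F).
\]
Then $Sq^1\res\tilde x=au^2+a^2u$, and therefore
\begin{equation}\label{eq:res}
\res\tilde x=cu^2+b\ \ \text{ for }x\in L_+,\qquad\qquad \res\tilde x=au+a^2\ \ \text{ for }x\in L_- .
\end{equation}
The kernel of $H^2_\tau(M)\to H^2(M)$ is spanned by $u^2$. So $a$ and $b$, and also $c$ modulo constants, are linear functions of $x$ modulo $2$, and they are $C$-equivariant.

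For part 2, consider the map $x\mapsto a$ on $L_-/2L_-$. It is injective by \eqref{eq:res} and the injectivity of $\res$, so it is bijective by part 1. By \eqref{eq:int},
\[
x\cdot x\equiv\int\tilde x^2=\int a^2u^2=\sum_{\dim K=2}\langle a^2,[K]\rangle\pmod 2 .
\]
A non-orientable component carries a class $a$ with $a^2\ne0$, and so produces an element of $L_-$ of odd square.

For part 3, such an element of $C$ acts trivially on $H^0(F)$ and $H^2(F)$. By \eqref{eq:res} it fixes $\res\tilde x$ for each $x\in L_+$. So it fixes $\tilde x$, and hence $x$ modulo $2$.

For part 4, part 1 shows that $F$ consists of a surface $K$ and points $P_1,\dots,P_{n_+}$. Let $x\in L_+$. After adding $u^2$ to $\tilde x$ if necessary,
\[
\res\tilde x=\sum_i c_i\,\omega_{P_i}u^2+b_0\,\omega_K,\qquad c_i,b_0\in\F_2 .
\]
For degree reasons $\int\tilde x=0$, so $b_0=\sum c_i$ by \eqref{eq:int}. The linear map $x\mapsto(c_i)$ from $L_+/2L_+$ to $\F_2^{\,n_+}$ is therefore injective, and hence onto. Since $x\cdot x\equiv\int\tilde x^2=\sum c_i$, some $x$ has odd square.
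\end{proof}

\subsubsection{A congruence for homeomorphisms of order four}

Let $\tau$ be an involution of $M$ with fixed set $F$. Let $x\in L$ be $\tau$-invariant, and let $\ell$ be a complex line bundle with $c_1(\ell)=x$. Then $\tau$ lifts to a bundle automorphism $\hat\tau$ of $\ell$. Since $M$ is simply connected, $\hat\tau^2$ is multiplication by $e^{\theta}$ for a continuous function $\theta:M\to\mathbb C$. The function $e^\theta$ is $\tau$-invariant, so $\theta\circ\tau-\theta$ is constant. This constant changes sign on composing with $\tau$, so it is zero. Replacing $\hat\tau$ by $e^{-\theta/2}\hat\tau$, we obtain a lift with $\hat\tau^2=\id$.

Such a lift acts by a sign over each component of $F$. Any other one has the form $e^{\eta}\hat\tau$, where $\eta+\eta\circ\tau$ is a constant $2\pi ik$, and then $e^\eta=(-1)^k$ on all of $F$. So for components $K,K'$ of $F$, the product
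\[
\epsilon_x(K,K')\in\{\pm1\}
\]
of the signs over $K$ and $K'$ depends only on $x$. Taking tensor products and pullbacks gives
\begin{equation}\label{eq:eps}
\epsilon_{x+y}=\epsilon_x\epsilon_y,\qquad\qquad\epsilon_{f^*x}(K,K')=\epsilon_x(fK,fK')
\end{equation}
for every homeomorphism $f$ that commutes with $\tau$.

\begin{lem}\label{lem:mod4}
Let $f$ be a homeomorphism of order $4$ whose fixed set contains no surface, and let $\tau=f^2$. If $x\in L$ is $\tau$-invariant and $\epsilon_x$ is identically $1$, then $x\cdot f^*x\equiv0\pmod4$.
\end{lem}

\begin{proof}
Choose $\ell$ and $\hat\tau$ as above. Changing the sign of $\hat\tau$ if necessary, we may assume that it is the identity over $F=\Fix(\tau)$. Let $E=\ell\oplus f^*\ell$, so that $E_p=\ell_p\oplus\ell_{f(p)}$. The formula
\[
\hat f(v,w)=(w,\hat\tau v)
\]
defines a complex linear lift of $f$ to $E$ of order $4$, and $\hat f^2$ is the identity over $F$.

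We construct a nowhere zero equivariant section of $E|_F$. Over $\Fix(f)$, the vectors fixed by $\hat f$ form a complex line bundle. This bundle has a nowhere zero section, since $\Fix(f)$ consists of points and circles. Triangulate $F$ equivariantly, so that $\Fix(f)$ is a subcomplex and $f$ exchanges the remaining simplices in pairs. The space $\mathbb C^2\setminus\{0\}$ is simply connected and $\dim F\le2$. So, working by induction on dimension, we can extend the section without zeros over one simplex of each pair, and over the other by equivariance.

Extend this section continuously to $M$ and average it over $\langle\hat f\rangle$. We obtain an equivariant section whose zero set is a compact subset of $U=M\setminus F$. The group $\langle f\rangle$ acts freely on $U$ and preserves the orientations of $U$ and $E$. So the bundle and the section descend to the oriented manifold $U/\langle f\rangle$, where they define a relative Euler class in $H^4_c(U/\langle f\rangle;\Z)$. The pullback of this class to $H^4_c(U;\Z)$ maps to the Euler class $x\cup f^*x$ of $E$ in $H^4(M;\Z)$. As the covering has degree $4$, the number $x\cdot f^*x$ is divisible by $4$.
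\end{proof}

\subsection{Proving Theorem~\ref{thm:cyclic}}\label{sec:proof}

\begin{proof}[Proof of part 2(a)]
Suppose that $f$ is a periodic homeomorphism with $f_*=\phi$. The class $\phi$ has order $4$, so we may replace $f$ by its $2$-primary part and assume that its order is a power of $2$. We have $\chi(\Fix(f))=4-n<0$. Thus $\Fix(f)$ contains a connected surface $S$ with $\chi(S)<0$, so that $\beta_1(S)\ge3$. This surface is also a component of $\Fix(f^2)$. But $\chi(\Fix(f^2))=n-2$, and so
\[
\beta_1(\Fix(f^2))=\tfrac12\bigl(\beta(\Fix(f^2))-\chi(\Fix(f^2))\bigr)\le2,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of part 2(b)]
The isometry $h=r_\alpha r_\beta$ has order $3$ and trace $n-3$. Suppose that $f$ is periodic with $f_*=-h$. Write $f=\tau g$, where $\tau$ and $g$ are powers of $f$ of $2$-power order and odd order respectively. Then $\tau_*=-1$ and $g_*=h$. By Lemma~\ref{lem:minus}, $\tau$ is an involution and $F=\Fix(\tau)$ is a connected surface with $\chi(F)=2-n$. It is orientable by Lemma~\ref{lem:cohom}(2).

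The fixed set of $g|_F$ is $\Fix(f)$, which has Euler characteristic $5-n\ne\chi(F)$. So $g|_F$ is a nontrivial map of odd order, and it has exactly $5-n$ fixed points. As $n$ is even, this forces $n=4$. The fixed set of $g^3|_F$ is $\Fix(\tau g^3)$, which has Euler characteristic $2-n<0$. Hence $g^3|_F=\id$.

We conclude that $F\to F/\langle g\rangle$ is a cyclic triple cover of a closed orientable surface, branched over exactly one point. No such cover exists, because a small loop around that point is a product of commutators in its complement.
\end{proof}

\begin{proof}[Proof of parts 2(c) and 2(d)]
Suppose that $f$ has order $4$ and $f_*=\phi$. Put $\tau=f^2$ and $F=\Fix(\tau)$. Then $L_-$ is the first summand $I_2$ and $L_+$ is the second summand. Since $\chi(F)=2$, the set $F$ is nonempty and Lemma~\ref{lem:cohom} applies. It gives $\beta_1(F)=2$ and $\beta_0(F)+\beta_2(F)=4$. So $F$ is one of
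\[
\text{(i) }\ \rp^2\sqcup\rp^2,\qquad\text{(ii) }\ K\sqcup S^2,\qquad\text{(iii) }\ K\sqcup\{P_1\}\sqcup\{P_2\},
\]
where $K$ is a connected surface with $\chi(K)=0$. The rotation $R$ is nontrivial modulo $2$, so $f$ acts nontrivially on $H^1(F;\F_2)$ by Lemma~\ref{lem:cohom}(2). In case (i), therefore, $f$ exchanges the two components. In cases (ii) and (iii), $f$ preserves $K$ but does not fix it pointwise.

Consider first the class (c), for which $L_+=H$ and $f$ acts on $L_+$ by $s$. Here $\chi(\Fix(f))=2$, so $f$ has a fixed point, which rules out (i). In case (ii), $f$ preserves both components, although $s$ is nontrivial modulo $2$. This contradicts Lemma~\ref{lem:cohom}(3). Case (iii) contradicts Lemma~\ref{lem:cohom}(4), since $H$ is even.

Now consider the class (d), for which $L_+$ is definite and $f$ acts on it by $-1$. Here $\chi(\Fix(f))=0$. The only possible components of $\Fix(f)$ are points, circles and the sphere in case (ii), so all of its components are circles. In particular, in case (iii) the map $f$ exchanges $P_1$ and $P_2$, and then \eqref{eq:eps} gives
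\[
\epsilon_x(K,P_2)=\epsilon_{f^*x}(K,P_1)=\epsilon_{-x}(K,P_1)=\epsilon_x(K,P_1)\qquad\text{for all }x\in L_+ .
\]
In cases (i) and (ii), $F$ has only two components. So in all three cases, the classes $x\in L_+$ with $\epsilon_x$ identically $1$ form a subgroup of index at most $2$. If $e,e'$ is a diagonal basis of $L_+$, this subgroup contains one of $e$, $e'$ and $e+e'$. For that class,
\[
x\cdot f^*x=-x\cdot x\in\{\pm1,\pm2\},
\]
contrary to Lemma~\ref{lem:mod4}.
\end{proof}

\begin{rmk}
On the K3 surface, one can choose a class with no periodic representative that does contain diffeomorphisms. Use the complex orientation, so that $L=H^3\oplus(-E_8)^2$. Let $h$ be the product of the reflections in two adjacent simple roots of $-E_8$, let $v\in H$ have square $2$, and let $\phi=-hr_v$. This class preserves the orientation of positive $3$-planes, so it contains a diffeomorphism \cite{Borc}. Suppose that $f=\tau g$ is a periodic representative, decomposed as in part 2(b). Then $\chi(\Fix(\tau))=-18$ and $\beta(\Fix(\tau))\le24$. So $\Fix(\tau)$ consists of a connected surface $S$ with $\chi(S)\le-18$ and at most one point or circle. Thus $\chi(\Fix(f))\le-17$ if $g$ fixes $S$ pointwise, and $\chi(\Fix(f))\ge0$ otherwise. Both contradict $2+\tr\phi=-15$.
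\end{rmk}

\section{Realization of general finite groups}\label{sec:finite}

By Theorem~\ref{thm:cyclic}, only the manifolds with $n\le3$ remain. They are covered by the following theorem.

\begin{theorem}\label{thm:finite}{\bf (Finite groups)}
Let $M$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $n\le2$, then the finite group $\Mod(M)$ is realizable.
\item Neither of the following groups $G$ is realizable.
\begin{enumerate}
\item $L=I_3$ and $G=O(L)$.
\item $L=H\oplus I_1\cong I_{2,1}$ and $G=O(H)\times\{1\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent Part 1 of Theorem~\ref{thm:main} follows. Indeed, if $n\le2$ then $\pi$ has a section, and a section realizes every subgroup. If $n=3$ then $L$ is $I_3$ or $I_{2,1}$ by \eqref{eq:forms}, and part 2 gives a non-realizable finite subgroup. If $n\ge4$ then Theorem~\ref{thm:cyclic} gives one.

\subsection{Constructing sections}

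\begin{proof}[Proof of part 1 of Theorem~\ref{thm:finite}]
The lattice $L$ is $0$, $I_1$, $H$, $I_{1,1}$ or $I_2$. There is nothing to prove for $L=0$. The next three cases are treated in \cite{Lee}. For $I_1$, use the involution $\kappa$ of $\cp^2$. For $H$, use the Klein four-group formed by the identity and the maps \eqref{eq:s2s2}. For $I_{1,1}$, let $(\Z/2)^2$ act on $\cp^2$ with generators $(\kappa,\lambda)$ and on $\overline{\cp^2}$ with generators $(\lambda,\kappa)$. Both tangential representations at $q$ are regular, so Construction~\ref{constr:sum} applies. On the connected sum the generators induce $\diag(-1,1)$ and $\diag(1,-1)$, which generate $O(I_{1,1})$.

Finally let $G=O(I_2)$, the group of signed $2\times2$ permutation matrices. Write $\sgn(g)$ for the sign of the permutation underlying $g$. Let $G$ act on $S^4\subset\R^2\oplus\R\oplus\R\oplus\R$ by
\[
g\longmapsto g\oplus\sgn(g)\oplus\sgn(g)\det(g)\oplus1\ \in SO(5).
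\]
The stabilizer of $p=(0,0,1,0,0)$ is the diagonal subgroup $S$, and $T_pS^4$ is its regular representation. Let $S$ act on $\cp^2$ by $\diag(-1,1)\mapsto\kappa$ and $\diag(1,-1)\mapsto\lambda$. Construction~\ref{constr:sum} gives an action of $G$ on $\cp^2\#\cp^2$. Its lattice is induced from the first coordinate character of $S$, so it is the defining representation of $G$ on $I_2$.
\end{proof}

\subsection{Obstructions in rank three}

For the definite lattice we use the following reduction to surfaces, which holds for every intersection form.

\begin{prop}\label{prop:hurwitz}
Let $M$ be a closed, oriented, simply connected topological $4$-manifold with $n\ge3$. Let $G\le\Mod(M)$ be a realizable finite subgroup containing $-1$. Then $G/\{\pm1\}$ acts faithfully on a closed connected surface of Euler characteristic $2-n$. In particular $|G|\le168(n-2)$.
\end{prop}

\begin{proof}
Identify $G$ with a lift to $\Homeo^+(M)$, and let $\tau$ be the lift of $-1$. Since $\tau$ is central, $G$ acts on the surface $F=\Fix(\tau)$ of Lemma~\ref{lem:minus}. Suppose that $g\in G$ has odd order and fixes $F$ pointwise. Then $\Fix(\tau g)=F$, so $2-\tr g_*=2-n$ and $g=1$. The kernel of the action on $F$ is therefore a $2$-group, and it equals $\{1,\tau\}$ by Lemma~\ref{lem:minus}. The bound follows from Hurwitz's theorem: a finite group acting faithfully on a closed surface $F$ with $\chi(F)<0$, orientable or not, has order at most $84\,|\chi(F)|$.
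\end{proof}

\begin{proof}[Proof of part 2(a) of Theorem~\ref{thm:finite}]
If $O(I_3)$ were realizable, then $O(I_3)/\{\pm1\}\cong S_4$ would act faithfully on the closed surface of Euler characteristic $-1$. The orientation cover of this surface has genus $2$, and each homeomorphism has a unique orientation-preserving lift to it. So $S_4$ would act faithfully and holomorphically on a Riemann surface of genus $2$, and hence faithfully on its space of holomorphic $1$-forms. But $S_4$ has no faithful complex representation of dimension $2$.
\end{proof}

\begin{proof}[Proof of part 2(b) of Theorem~\ref{thm:finite}]
Suppose that $G$ lifts to $\Homeo^+(M)$, and let $\tau$ be the lift of $(-1)\oplus1$. Its fixed set $F$ has Euler characteristic $1$, so Lemma~\ref{lem:cohom} applies, with $L_-=H$ and $L_+=I_1$. We get $\beta_1(F)=2$ and $\beta_0(F)+\beta_2(F)=3$, and the surfaces in $F$ are orientable. Thus $F$ is the disjoint union of a torus $T$ and a point $P$. Both are preserved by $G$.

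Let $\sigma$ be either of the other two involutions, so that $\sigma_*=(\pm s)\oplus1$. By Lemma~\ref{lem:cohom}(2), $\sigma$ acts nontrivially on $H^1(T;\F_2)$. Every involution in $GL_2(\Z)$ that is nontrivial modulo $2$ is conjugate to the exchange of coordinates. So $\sigma|_T$ is conjugate to a map $(x,y)\mapsto(y+t,x-t)$ of $\R^2/\Z^2$, and its fixed set is a circle $\gamma$. Hence $\Fix(G)=\gamma\sqcup\{P\}$.

Next, $\chi(\Fix(\sigma))=3$. Since $\sigma$ acts nontrivially on $L/2L$, Proposition~\ref{prop:smith}(3) gives $\beta(\Fix(\sigma))<5$. So $\beta_1(\Fix(\sigma))=0$, and $\Fix(\sigma)$ is either three points or a sphere and a point. It contains $\gamma$, so it is a sphere and a point. That point is fixed by $G$ and does not lie on $\gamma$, so it is $P$.

Thus $P$ is an isolated fixed point of all three involutions in $G$, contradicting Proposition~\ref{prop:smith}(4).
\end{proof}

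\begin{thebibliography}{GGHKP}

\bibitem[AB]{AB} M. Arabadji and R. \.I. Baykur, \textit{Nielsen realization in dimension four and projective twists}, arXiv:2304.10399.

\bibitem[Bar]{Bar} D. Baraglia, \textit{On the mapping class groups of simply-connected smooth $4$-manifolds}, arXiv:2310.18819.

\bibitem[BK]{BK} D. Baraglia and H. Konno, \textit{A note on the Nielsen realization problem for K3 surfaces}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem[Borc]{Borc} C. Borcea, \textit{Diffeomorphisms of a K3 surface}, Math. Ann. 275 (1986).

\bibitem[Bor]{Bor} A. Borel et al., \textit{Seminar on Transformation Groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem[Bre60]{Bre60} G. E. Bredon, \textit{Orientation in generalized manifolds and applications to the theory of transformation groups}, Michigan Math. J. 7 (1960).

\bibitem[Bre72]{Bre72} G. E. Bredon, \textit{Introduction to Compact Transformation Groups}, Academic Press, 1972.

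\bibitem[Bre97]{Bre97} G. E. Bredon, \textit{Sheaf Theory}, second edition, Springer, 1997.

\bibitem[Don]{Don} S. K. Donaldson, \textit{An application of gauge theory to four-dimensional topology}, J. Differential Geom. 18 (1983).

\bibitem[Edm]{Edm} A. L. Edmonds, \textit{Aspects of group actions on four-manifolds}, Topology Appl. 31 (1989).

\bibitem[FL]{FL} B. Farb and E. Looijenga, \textit{The Nielsen realization problem for K3 surfaces}, J. Differential Geom. 127 (2024).

\bibitem[FP]{FP} M. Franz and V. Puppe, \textit{Steenrod squares on conjugation spaces}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem[Fre]{Fre} M. H. Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

\bibitem[GGHKP]{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \textit{Pseudo-isotopies of simply connected $4$-manifolds}, arXiv:2311.11196.

\bibitem[HH]{HH} I. Hambleton and J.-C. Hausmann, \textit{Conjugation spaces and $4$-manifolds}, Math. Z. 269 (2011).

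\bibitem[HT]{HT} I. Hambleton and M. Tanase, \textit{Permutations, isotropy and smooth cyclic group actions on definite $4$-manifolds}, Geom. Topol. 8 (2004).

\bibitem[Ker]{Ker} S. P. Kerckhoff, \textit{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem[Kon]{Kon} H. Konno, \textit{Dehn twists and the Nielsen realization problem for spin $4$-manifolds}, Algebr. Geom. Topol. 24 (2024).

\bibitem[KMT]{KMT} H. Konno, J. Miyazawa and M. Taniguchi, \textit{Involutions, links, and Floer cohomologies}, J. Topol. 17 (2024).

\bibitem[KS]{KS} S. Kwasik and R. Schultz, \textit{Homological properties of periodic homeomorphisms of $4$-manifolds}, Duke Math. J. 58 (1989).

\bibitem[Lee]{Lee} S. E. B. Lee, \textit{The Nielsen realization problem for high degree del Pezzo surfaces}, arXiv:2112.13500.

\bibitem[LLR]{LLR} S. E. B. Lee, T. Lewis and S. Raman, \textit{Cyclic Nielsen realization for del Pezzo surfaces}, arXiv:2504.17235.

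\bibitem[Mar]{Mar} V. Markovi\'c, \textit{Realization of the mapping class group by homeomorphisms}, Invent. Math. 168 (2007).

\bibitem[Nie]{Nie} J. Nielsen, \textit{Abbildungsklassen endlicher Ordnung}, Acta Math. 75 (1943).

\bibitem[Pes]{Pes} E. Pesikoff, \textit{Homological Nielsen realization for the manifolds $\#_n\cp^2$}, arXiv:2605.27537.

\bibitem[Qui]{Qui} F. Quinn, \textit{Isotopy of $4$-manifolds}, J. Differential Geom. 24 (1986).

\bibitem[Ver]{Ver} J.-L. Verdier, \textit{Caract\'eristique d'Euler--Poincar\'e}, Bull. Soc. Math. France 101 (1973).

\end{thebibliography}

\end{document}
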